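\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Supercritical states under a strong magnetic field]{Critical and supercritical semiclassical states for nonlinear Schr\"odinger equations under a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic nonlinear Schr\"odinger equation; supercritical exponent; vortex ring; nondegeneracy; resonance; concentration.}
\subjclass[2020]{35J91 (35B25, 35B33, 35Q55, 81Q20)}

\begin{document}

\begin{abstract}
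We show that in dimension three a strong magnetic field removes the Sobolev restriction on the exponent in the Dirichlet problem for
\[
 -\eps^2\Delta_{A/\eps^2}u+Vu=\abs{u}^{p-2}u .
\]
For every \(p\ge 6\), every bounded open set, every constant \(V>0\) and every magnetic field that does not vanish identically, the number of bounded solutions tends to infinity as \(\eps\to0\). Without a field, a star-shaped domain carries no nontrivial solution. The solutions are vortex rings that shrink to points where the field is strongest. We also treat uniform fields with arbitrary positive electric potentials, and nondegenerate equilibria of general electromagnetic fields. No symmetry is assumed. The main step is the nondegeneracy of the rings in a constant field for a set of winding numbers of density one.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of a self-attracting charged wave function, in an electric potential \(V\) and a magnetic field of size \(\eps^{-2}\), are described by the problem
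\begin{equation}\label{P}\tag{$\mathcal P_\eps$}
 \left\{\begin{aligned}
 -\eps^2\Delta_{A/\eps^2}u+Vu&=\abs u^{p-2}u&&\text{in }\Omega,\\
 u&=0&&\text{on }\partial\Omega .
 \end{aligned}\right.
\end{equation}
Here \(\Delta_A\) is the Laplacian associated with the covariant derivative \(D_Au=Du+iuA\). Throughout, \(\Omega\subseteq\R^3\) is open, \(V\in C^1(\R^3)\) satisfies \(\inf V>0\), \(A\in C^2(\R^3;\bigwedge^1\R^3)\), and \(B=\operatorname{curl}A\). The action is
\[
 \mathcal F_\eps(u)=\frac12\int_\Omega\bigl(\eps^2\abs{D_{A/\eps^2}u}^2+V\abs u^2\bigr)-\frac1p\int_\Omega\abs u^p .
\]
We write \(H^1_{V,A/\eps^2}(\Omega)\) for the completion of \(C^1_c(\Omega;\C)\) under its quadratic part. A \emph{solution} is a bounded weak solution in this space.

Di Cosmo and Van Schaftingen \cite{DV} introduced this \emph{strong field r\'egime} in order to recover the Lorentz force on a magnetic dipole at rest. For \(2<p<6\), they proved that \eqref{P} has spike solutions in smooth bounded domains, and also near local minima of a concentration function. The profile of these spikes is a groundstate of Esteban and Lions \cite{EL}. The asymptotics were refined in \cite{FR,FLRV}, and the groundstates in a weak constant field were described in \cite{BNV}. All these results are subcritical. The critical exponent has been treated variationally under conditions on the potentials that restore compactness \cite{AS,CSz}.

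The restriction \(p<6\) looks unavoidable. Let \(V\) be constant and let \(\Omega\) be smooth, bounded and star-shaped about \(0\). Testing the equation with potential \(A/\eps^\alpha\) against \(u\) and \(D_{A/\eps^\alpha}u[x]\) gives the Pohozaev inequality
\[
 \Bigl(\frac12-\frac3p\Bigr)\int_\Omega\eps^2\abs{D_{A/\eps^\alpha}u}^2+\Bigl(\frac32-\frac3p\Bigr)\int_\Omega V\abs u^2
 \le\eps^{2-\alpha}\int_\Omega\abs x\abs B\abs{D_{A/\eps^\alpha}u}\abs u .
\]
Hence there is no nontrivial solution if \(p\ge6\) and \(B=0\). In the usual mild r\'egime \(\alpha=1\), there is none for any \(\eps\) if \(\sup_\Omega\abs x^2\abs B^2<3(p-6)(p-2)V/p^2\). We prove that in the strong r\'egime \emph{every} nonzero field removes this obstruction.

The profiles that replace the groundstates solve the limiting problem
\begin{equation}\label{L}\tag{$\mathcal R_\tau$}
 -\Delta_{A_0}U+\tau U=\abs U^{p-2}U\quad\text{in }\R^3,\qquad A_0=\tfrac12(y_1\,dy_2-y_2\,dy_1).
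\end{equation}
For large integers \(m\) and for \(\tau\) near any given \(\tau_*>0\), we construct \emph{rings} \(U_{m,\tau}=\e^{-im\theta}R_{m,\tau}\), where \(R_{m,\tau}\) is real and axially symmetric. They are localized near the circle of radius \(\sqrt{2m}\), which encloses \(m\) quanta of flux. Their cross-section is close to a solution of the transverse problem
\begin{equation}\label{T}\tag{$\mathcal T_\tau$}
 -\Delta W+(\tau+s^2)W=W^{p-1},\qquad (s,z)\in\R^2,
\end{equation}
for which no exponent is critical. Let \(c_m(\tau)\) be the action of \(U_{m,\tau}\). It grows like \(\sqrt m\).

At a point \(x\) where \(B(x)\neq0\), we set \(\tau(x)=V(x)/\abs{B(x)}\). Given \(Q\in SO(3)\) with \(QB(x)=\abs{B(x)}(0,0,1)\), the ring adapted to the fields at \(x\) and its action are
\[
 U_{x,Q}(y)=\abs{B(x)}^{\frac1{p-2}}U_{m,\tau(x)}\bigl(\abs{B(x)}^{\frac12}Qy\bigr),\qquad
 \mathcal C_m(x)=\abs{B(x)}^{\gamma}c_m(\tau(x)),\qquad\gamma=\frac{6-p}{2(p-2)} .
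\]
We say that \eqref{P} \emph{has rings of degree \(m\) concentrating on} a compact set \(S\) if for all small \(\eps>0\) there are solutions \(u_\eps\), bounded uniformly in \(\eps\), and points \(x_\eps\) such that
\[
 \operatorname{dist}(x_\eps,S)\to0,\qquad \eps^{-3}\mathcal F_\eps(u_\eps)-\mathcal C_m(x_\eps)\to0,\qquad
 \lim_{\substack{\rho\to\infty\\ \eps\to0}}\norm{u_\eps}_{L^\infty(\{\abs{x-x_\eps}\ge\rho\eps\})}=0,
\]
and such that, after a change of gauge, \(u_\eps(x_\eps+\eps\,\cdot)-U_{x_\eps,Q_\eps}\to0\) in \(L^2(\R^3)\) for suitable \(Q_\eps\).

\begin{theorem}\label{thmGlobal}
Let \(p\ge6\) and let \(\Omega\subset\R^3\) be any bounded open set. Assume that \(B\not\equiv0\) in \(\Omega\) and that one of the functions \(V\) and \(\abs B\) is constant in \(\Omega\). Then, for every \(m\) in a set of positive integers of density one, \eqref{P} has rings of degree \(m\) concentrating on the set of maximum points of \(\abs B/V\) in \(\bar\Omega\). In particular, the number of distinct actions of solutions tends to infinity as \(\eps\to0\).
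\end{theorem}

Thus, when \(p\geq6\), \(V\) is constant and \(\Omega\) is smooth, bounded and star-shaped, \eqref{P} has a nontrivial solution for small \(\eps\) \emph{if and only if} \(B\not\equiv0\). The theorem needs no regularity of \(\partial\Omega\), and the maximum may be degenerate or lie on the boundary. The rings are drawn to the strongest field. By contrast, for constant \(V\) the solutions of \cite{DV} concentrate at zeroes of the field whenever there are any.

Theorem~\ref{thmGlobal} is a special case of a local statement, in which \(\Omega\) may be unbounded.

\begin{theorem}\label{thmLocal}
Let \(p\ge6\) and let \(\Lambda\subset\R^3\) be bounded and open. Let \(S\) be the set of points that both minimize \(V\) and maximize \(\abs B\) in \(\bar\Lambda\cap\bar\Omega\). If \(\emptyset\ne S\subset\Lambda\) and \(B\ne0\) on \(S\), then for every \(m\) in a set of density one, \eqref{P} has rings of degree \(m\) concentrating on \(S\).
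\end{theorem}

For \(p\ge6\) one has \(d\mathcal C_m=q\,dV-\mu\,d\abs B\) with \(q,\mu>0\). Critical points of \(\mathcal C_m\) are therefore equilibria of the Lorentz force on a charged dipole aligned with the field. Our last result covers equilibria at which the electric and magnetic forces compete. A groundstate of \((\mathcal T_{\tau_*})\) lies on a local branch of solutions of \eqref{T} (see section~\ref{secTransverse}). We fix one such groundstate and write \(\mathcal E(\tau)\) for the action along its branch.

\begin{theorem}\label{thmCritical}
Let \(p\ge4\). Assume that \(V\) and \(A\) are \(C^\infty\) near \(x_*\in\Omega\) and that \(B(x_*)\ne0\), and set \(\tau_*=\tau(x_*)\). If \(x_*\) is a nondegenerate critical point of
\[
 \mathcal C_\infty=\abs B^\gamma\,\mathcal E(V/\abs B),
\]
then for every \(m\) in a set of density one, \eqref{P} has rings of degree \(m\) concentrating on \(\{x_*\}\).
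\end{theorem}

We do not know whether existence in every bounded domain persists when both \(V\) and \(\abs B\) are arbitrary.

Concentration on curves is a known way of reaching supercritical exponents. Bonheure, Cingolani and Nys \cite{BCN} obtained, for all \(p>2\), solutions that concentrate on a circle in the mild r\'egime. They assume cylindrical symmetry and a local minimum of a weighted length. The equivariant ansatz for the rings goes back to \cite[\S4.3]{EL}. Without symmetry and without a field, solutions concentrate on nondegenerate stationary closed curves for nonresonant values of \(\eps\) \cite{DKW,MMM}, and those of \cite{MMM} carry momentum along the curve. In these works the potentials or the geometry must provide the curve. Here the quantization of the flux holds the ring open at the scale \(\eps\), so no curve has to be given and the solutions concentrate at points.

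The main difficulty is that a ring is highly unstable under perturbations that break its symmetry. We need its nondegeneracy, and three kinds of modes threaten it. First, the transverse problem is not radial, so ordinary differential equations are not available. We use a correlation inequality instead. Second, long waves along the ring produce eigenvalues as small as \(m^{-2}\). The symmetries force a factorization of these eigenvalues, and Pohozaev identities give the sign of the remaining factor. Third, short waves can resonate, as in \cite{MM,DKW,MMM}. Like \cite{MM,MMM} we use expansions of high order. We do not know that the resonances are simple, and we avoid them by combining Puiseux expansions with equidistribution in \(m\).

All scalar products are real. For a formal power series \(\hat F\), we write \(\hat F^{[K]}\) for the sum of its terms of total degree at most \(K\). We set \(\Gamma_\tau(y)=\e^{-\sqrt\tau\abs y}/(4\pi\abs y)\), which belongs to \(L^1(\R^3)\cap L^2(\R^3)\). We use the diamagnetic inequality in the following form (see \cite{HS}): on any open subset of \(\R^3\), with Dirichlet conditions and \(V\ge\tau>0\),
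\begin{equation}\label{eqKato}
 \abs{(-\Delta_A+V)^{-1}g}\le\Gamma_\tau*\abs g\qquad\text{for every }g\in L^2 .
\end{equation}

\section{Properties of the transverse problem}\label{secTransverse}

From now on \(p\ge4\) and \(\tau_*>0\) are fixed. Let \(\mathcal H=\{v\in H^1(\R^2):sv\in L^2\}\). We minimize \(\int\abs{Dv}^2+(\tau_*+s^2)v^2\) on the set \(\norm v_{L^p}=1\). By Steiner symmetrization, a minimizing sequence can be taken nonnegative, even in each variable, and nonincreasing in \(\abs s\) and \(\abs z\). Such a sequence is compact in \(L^p\): its \(L^2\) norm on distant unit discs is uniformly small, by confinement in \(s\) and monotonicity in \(z\). A multiple \(W\) of such a symmetric minimizer solves \((\mathcal T_{\tau_*})\), and we call it a \emph{groundstate}. It is smooth and positive, and it decays exponentially.

Its action is \(\mathcal E_*=(\frac12-\frac1p)\int W^p\). Testing the equation against \(W\), \(sW_s\) and \(zW_z\) gives
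\begin{equation}\label{eqPoho}
 \int W_z^2=\int\bigl(W_s^2-s^2W^2\bigr)=\mathcal E_*,\qquad \int(\tau_*+2s^2)W^2=\frac4{p-2}\,\mathcal E_* .
\end{equation}
We set
\[
 \varrho=W^{p-2},\qquad L_-=-\Delta+\tau_*+s^2-\varrho,\qquad L_+=-\Delta+\tau_*+s^2-(p-1)\varrho .
\]
The essential spectra of \(L_\pm\) lie in \([\tau_*,\infty)\). A Hermite--Fourier expansion shows that \((-\Delta+\tau_*+s^2)^{-1}\) preserves the Schwartz class \(\mathcal S\). By the usual bootstrap, if \(\phi\in\mathcal H\) and \((-\Delta+\tau_*+s^2+q)\phi\in\mathcal S\) with \(q\in\mathcal S\), then \(\phi\in\mathcal S\). The same holds for systems.

\subsection{Decay estimates}
Since \(p\) need not be an integer, we also need a smaller class. Let \(\mathcal X\) consist of the smooth functions whose derivatives of every order \(j\geq0\) are \(O(W^\alpha)\) for every \(\alpha<1\). It is stable under differentiation and under multiplication by polynomials.

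\begin{lemma}[Decay relative to the groundstate]\label{lemDecay}
If \(\beta\ge1\), \(l\ge0\) and \(\phi_1,\dots,\phi_l\in\mathcal X\), then \(W^{\beta-l}\phi_1\cdots\phi_l\in\mathcal X\). If \(\phi\in\mathcal H\) and \(L_+\phi\in\mathcal X\), then \(\phi\in\mathcal X\).
\end{lemma}

\begin{proof}
On the disc of centre \((s,z)\) and radius \(1/(1+\abs s)\), the rescaled equation has bounded coefficients. By Harnack's inequality the values of \(W\) on this disc are comparable. Interior estimates then give inductively \(\abs{D^jW}\le C_j(1+\abs s)^jW\). The first assertion follows by Leibniz's rule.

For \(0<\alpha<1\) we have \((-\Delta+\tau_*+s^2)W^\alpha\ge(1-\alpha)\tau_*W^\alpha\). Hence \(L_+W^\alpha\ge\frac12(1-\alpha)\tau_*W^\alpha\) outside a large disc, where the maximum principle holds for \(L_+\). This gives \(\phi=O(W^\alpha)\). Interior estimates on the same discs bound the derivatives.
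\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}[Kernel of the transverse operators]\label{propTransverse}
One has \(\ker L_-=\R W\) and \(\ker L_+=\R W_z\).
\end{proposition}

For large frequencies, nondegeneracy under partial confinement is obtained by perturbation in \cite{Zh}. By the proposition and the implicit function theorem among functions even in \(z\), \(W\) lies on a local branch \(W_\tau\). Its action \(\mathcal E\) is of class \(C^2\), and
\begin{equation}\label{eqJet}
 \mathcal E'(\tau_*)=\frac12\int W^2,\qquad \mathcal E''(\tau_*)=-\int W L_+^{-1}W .
\end{equation}

We order the quadrant \(\Pi=(0,\infty)^2\) coordinatewise. We use the four functions theorem \cite{AD}, \cite[theorem 2.1]{KR}: if \(f_1,\dots,f_4\ge0\) are measurable and \(f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)\) for all \(x,y\in\Pi\), then \(\int f_1\int f_2\le\int f_3\int f_4\).

\begin{proof}[Proof of proposition~\ref{propTransverse}]
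The assertion on \(L_-\) holds because \(W>0\). By minimality, \(L_+\) has exactly one negative eigenvalue \(-\lambda\). Its eigenfunction \(\psi\) is positive and even in both variables.

\emph{Step 1: odd functions.} An element of \(\ker L_+\) that is odd in one variable is a first Dirichlet eigenfunction of a half-plane. So it has a strict sign there and is unique up to a factor. For the variable \(z\) it is a multiple of \(W_z\), and \(W_z<0\) for \(z>0\). For the variable \(s\) it would be orthogonal to \(L_+W_s=-2sW\), which is impossible. Hence \(L_+\) is coercive on functions odd in \(s\).

In \(\Pi\) we have
\[
 L_+W_{sz}=(p-1)(p-2)W^{p-3}W_sW_z-2sW_z\ge0,
\]
and \(W_{sz}=0\) on \(\partial\Pi\). Testing against the negative part gives \(W_{sz}\ge0\). Therefore
\begin{equation}\label{eqSuper}
 \varrho_s\le0,\qquad\varrho_z<0,\qquad\varrho_{sz}\ge0\qquad\text{in }\Pi .
\end{equation}

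\emph{Step 2: an order preserved by the semigroups.} We now regard functions even in both variables as functions on \(\Pi\). For continuous nonnegative \(f,g\), write \(f\preceq g\) if
\[
 f(x)g(y)\le f(x\wedge y)g(x\vee y)\qquad\text{for all }x,y\in\Pi.
\]
If \(f>0\), this implies that \(g/f\) is nondecreasing.

The Neumann heat kernel of the half-line is a multiple of \(\e^{-(a^2+b^2)/4t}\cosh(ab/2t)\), whose logarithm has a nonnegative mixed derivative. By the four functions theorem, \(f\preceq g\) implies \(\e^{t\Delta}f\preceq\e^{t\Delta}g\). By \eqref{eqSuper}, \(f\preceq g\) also implies
\[
 \e^{t((p-1)\varrho-\tau_*-s^2)}f\preceq\e^{t(\beta\varrho-\tau_*-s^2)}g\qquad\text{for }0\le\beta\le p-1 .
\]
The relation passes to continuous \(L^2\) limits. Trotter's formula thus shows that, for \(f,g\in L^2\),
\[
 f\preceq g\quad\Longrightarrow\quad\e^{-tL_+}f\preceq\e^{-tL_+}g\quad\text{and}\quad\e^{-tL_+}f\preceq\e^{-tL_-}g .
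\]
Taking \(f=g=\e^{-s^2-z^2}\), normalizing, and letting \(t\to\infty\), we obtain \(\psi\preceq\psi\) and \(\psi\preceq W\). So \((\log\psi)_{sz}\ge0\), and \(G=W/\psi\) is nondecreasing.

The function \(G\) satisfies \(-\Delta G-2D\log\psi\cdot DG=(\lambda-(p-2)\varrho)G\). If \(G_z\) vanished on an open subset of \(\Pi\), differentiation in \(z\) would give there
\[
 0\le2(\log\psi)_{sz}G_s=(p-2)\varrho_zG<0 .
\]
Consequently both partial derivatives of \(G_0=(\tau_*+2s^2)G\) are nonnegative in \(\Pi\) and positive on a dense set.

\emph{Step 3: even functions.} Let \(\phi\in\ker L_+\) be even in both variables, and assume first that \(\phi/\psi\) is nondecreasing. Since
\[
 L_+\bigl(sW_s+zW_z+\tfrac2{p-2}W\bigr)=-2\psi G_0,
\]
the groundstate representation of \(L_++\lambda\) gives
\[
 0=\lambda\int_\Pi\phi\,\psi G_0=\int_\Pi\psi^2\,D(\phi/\psi)\cdot DG_0 .
\]
Hence \(\phi/\psi\) is constant, and \(\phi=0\).

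Now let \(k\ge0\) be bounded, continuous and nondecreasing. Then \(\psi\preceq k\psi\), so \(\psi^{-1}\e^{-tL_+}(k\psi)\) is nondecreasing. For a suitable constant \(c\), the function \(\e^{-tL_+}(k\psi)-c\,\e^{\lambda t}\psi\) converges in \(L^2\) to the projection of \(k\psi\) on \(\ker L_+\). By the previous paragraph this projection is zero. The functions \(k\psi\) span a dense subspace of \(L^2(\Pi)\), so the even kernel is trivial.
\end{proof}

\section{Construction of solutions to the limiting problem}

In cylindrical coordinates \((r,\theta,z)\) we set
\[
 \eta=\frac1{\sqrt{2m}},\qquad s=r-\frac1\eta,\qquad d=\sqrt{s^2+z^2},\qquad
 w=\frac r2-\frac mr=s\,\frac{1+\eta s/2}{1+\eta s},\qquad\sigma=\tau-\tau_* .
\]
For \(U=\e^{-im\theta}R(s,z)\) with \(R\ge0\), the equation \eqref{L} becomes
\begin{equation}\label{eqProfile}
 H_{\tau,\eta}R=R^{p-1},\qquad H_{\tau,\eta}=-\partial_s^2-\partial_z^2-\frac\eta{1+\eta s}\partial_s+\tau+w^2 .
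\end{equation}
Fix \(0<\delta<\sqrt{\tau_*}/2\) such that \(W^{1/2}=O(\e^{-\delta d})\), and let \(\norm u_*=\sup\e^{\delta d}\abs u\). Let \(\chi_\eta(s)=\chi(\eta s)\), where \(\chi\in C_c^\infty((-\frac12,\frac12);[0,1])\) equals \(1\) near \(0\).

\begin{proposition}[Existence and expansion of the rings]\label{propRing}
There is an open interval \(I\ni\tau_*\) such that, for all large \(m\) and all \(\tau\in I\), \eqref{L} has a solution \(U_{m,\tau}=\e^{-im\theta}R_{m,\tau}\). The profile \(R_{m,\tau}\) is even in \(z\), positive off the axis, and of class \(C^1\) in \(\tau\) for \(\norm\cdot_*\). There is a formal series \(\hat R\) in \((\sigma,\eta)\), with coefficients in \(\mathcal X\) and constant term \(W\), such that for all \(K\ge0\) and \(\beta\ge1\),
\begin{equation}\label{eqExpansion}
 \bigl\lVert R_{m,\tau}^\beta-\chi_\eta(\hat R^\beta)^{[K]}\bigr\rVert_*\le C_{K,\beta}(\abs\sigma+\eta)^{K+1}.
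\end{equation}
\end{proposition}

\begin{proof}
We define \(\hat R^\beta\) by the binomial series about \(W\). In the formal version of \eqref{eqProfile}, each new coefficient solves \(L_+\phi=g\), where \(g\) is built from earlier coefficients. By lemma~\ref{lemDecay} and proposition~\ref{propTransverse}, this determines \(\hat R\) with coefficients in \(\mathcal X\) that are even in \(z\).

For every real \(h\),
\[
 \Bigl\lvert(1+h)_+^\beta-\sum_{j\le K}\binom\beta jh^j\Bigr\rvert\le C\bigl(\abs h^{K+1}+\abs h^{K+1+\beta}\bigr).
\]
We apply this to \(h=\hat R^{[K]}/W-1\), which is \(O((\abs\sigma+\eta)W^{-\alpha})\) for every \(\alpha>0\). The cut-off produces errors smaller than every power of \(\eta\). It follows that \(R_K=\chi_\eta\hat R^{[K]}\) satisfies
\begin{equation}\label{eqResidual}
 \bigl\lVert(R_K)_+^\beta-\chi_\eta(\hat R^\beta)^{[K]}\bigr\rVert_*+\bigl\lVert H_{\tau,\eta}R_K-(R_K)_+^{p-1}\bigr\rVert_*\le C_{K,\beta}(\abs\sigma+\eta)^{K+1}.
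\end{equation}

Let \(\mathcal B_m\) be the Banach space of real profiles \(R\), even in \(z\), such that \(\e^{-im\theta}R\) is continuous on \(\R^3\) and \(\norm R_*<\infty\). The resolvent \((-\Delta_{A_0}+\tau)^{-1}\) induces an operator \(J_\tau\) on \(\mathcal B_m\). Since \(d\) is \(1\)-Lipschitz on \(\R^3\), \eqref{eqKato} bounds \(J_\tau\) uniformly in \(m\) and in \(\tau\) near \(\tau_*\). Set
\[
 N_\tau(R)=R-J_\tau(R_+^{p-1}).
\]

The derivative \(N_{\tau_*}'(R_0)\) is a compact perturbation of the identity. We claim that it has a uniformly bounded inverse for large \(m\). Otherwise, along a sequence \(m\to\infty\), there are \(\phi_m\) with \(\norm{\phi_m}_*=1\) and \(\norm{\phi_m-\tilde\phi_m}_*\to0\), where \(\tilde\phi_m=(p-1)J_{\tau_*}(R_0^{p-2}\phi_m)\). By \eqref{eqKato}, \(\abs{\tilde\phi_m}\le C\e^{-\delta'd}\) for some \(\delta'>\delta\). By elliptic estimates in \((s,z)\), a subsequence converges locally uniformly to a nonzero element of \(\ker L_+\) that is even in \(z\). This contradicts proposition~\ref{propTransverse}.

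The contraction principle now applies in a fixed small ball about \(R_0\), provided \(\abs\sigma+\eta\) is small. It gives a unique zero \(R_{m,\tau}\) of \(N_\tau\) in this ball, of class \(C^1\) in \(\tau\). It also gives \(\norm{R-R_{m,\tau}}_*\le C\norm{N_\tau(R)}_*\) on the ball. Taking \(R=R_K\) and using \eqref{eqResidual}, we obtain \eqref{eqExpansion} when \(\abs\sigma+\eta\) is below a threshold depending on \(K\). Above the threshold the estimate is trivial. Testing against the negative part and applying the strong maximum principle gives the positivity.
\end{proof}

For fixed \(m\), interior estimates show that \(U_{m,\tau}\) and \(\partial_\tau U_{m,\tau}\) decay exponentially together with their derivatives up to order three. We have
\begin{equation}\label{eqAction}
 c_m(\tau)=\Bigl(\frac12-\frac1p\Bigr)\int_{\R^3}\abs{U_{m,\tau}}^p>0,\qquad c_m'(\tau)=\frac12\int_{\R^3}\abs{U_{m,\tau}}^2>0 .
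\end{equation}
The volume element is \(2\pi\eta^{-1}(1+\eta s)\,ds\,dz\). By \eqref{eqExpansion}, \(\eta c_m\) and \(\eta c_m'\) therefore have asymptotic expansions to every order in \((\sigma,\eta)\). The coefficient of \(\sigma\) in \(\hat R\) is \(-L_+^{-1}W\), so \eqref{eqJet} gives
\begin{equation}\label{eqActionExp}
 \frac\eta{2\pi}c_m^{(j)}(\tau)=\mathcal E^{(j)}(\tau_*)+\sigma\,\mathcal E^{(j+1)}(\tau_*)+O(\eta+\sigma^2),\qquad j=0,1 .
\end{equation}

\section{Nondegeneracy of the rings}

Let \(f(u)=\abs u^{p-2}u\). By invariance under phase changes and magnetic translations, the linearized equation
\begin{equation}\label{eqLinear}
 -\Delta_{A_0}\phi+\tau\phi=f'(U)\phi,\qquad\phi\in H^1_{\tau,A_0}(\R^3),
\end{equation}
at \(U=U_{m,\tau}\) has the solutions \(iU\) and \(\partial_jU-iA_{0,j}U\), \(j=1,2,3\). They are linearly independent because \(\abs U\) is not invariant under any translation. The ring is \emph{nondegenerate} if they span all the solutions. This condition is open in \(\tau\), by upper semicontinuity of the dimension of the kernel of a Fredholm operator.

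\begin{proposition}[Nondegeneracy for most degrees]\label{propND}
Assume that \(\tau_m=\tau_*+\hat\sigma^{[K]}(\eta)+O(\eta^{K+1})\) for every \(K\), where \(\hat\sigma\) is a real formal series without constant term. Then the set of \(m\) for which \(U_{m,\tau_m}\) is degenerate has density zero.
\end{proposition}

Theorems~\ref{thmGlobal} and \ref{thmLocal} use only the case \(\tau_m=\tau_*\). In this section \(\tau=\tau_m\) and \(R=R_{m,\tau_m}\).

\subsection{Fourier modes}
For \(k\ge1\), let \(\mathcal N_{m,k}\) be the space of real pairs \(v=(a,b)\) of functions of \((s,z)\) such that \(\e^{-im\theta}(a\cos k\theta+ib\sin k\theta)\) solves \eqref{eqLinear}. For \(k=0\) we use \(\e^{-im\theta}(a+ib)\) instead. Decomposing under rotations and under \(\phi(\theta)\mapsto\bar\phi(-\theta)\), we see that the solution space of \eqref{eqLinear} has dimension
\[
 \dim\mathcal N_{m,0}+2\sum_{k\ge1}\dim\mathcal N_{m,k}.
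\]
We split \(\mathcal N_{m,k}\) into its parts \(\mathcal N^+_{m,k}\) and \(\mathcal N^-_{m,k}\), respectively even and odd in \(z\). The four known solutions correspond to
\begin{equation}\label{eqKnown}
 (0,R)\in\mathcal N^+_{m,0},\qquad(R_z,0)\in\mathcal N^-_{m,0},\qquad\bigl(R_s,(\tfrac r2+\tfrac mr)R\bigr)\in\mathcal N^+_{m,1}.
\end{equation}
With \(\xi=k\eta\), every \(v\in\mathcal N_{m,k}\) is annihilated by
\[
 \mathcal L_{m,k}=H_{\tau,\eta}+\frac{\xi^2}{(1+\eta s)^2}+\frac{2\xi w}{1+\eta s}\begin{pmatrix}0&1\\1&0\end{pmatrix}-R^{p-2}\begin{pmatrix}p-1&0\\0&1\end{pmatrix}.
\]
This operator is symmetric for the weight \(1+\eta s\). Its limit as \(\eta\to0\) is
\[
 \mathcal L(\xi)=\begin{pmatrix}L_++\xi^2&2\xi s\\2\xi s&L_-+\xi^2\end{pmatrix}.
\]

\begin{lemma}[Compactness of the modes]\label{lemCompact}
The set \(\Xi=\{\xi\ge0:\ker\mathcal L(\xi)\ne\{0\}\}\) is finite. Consider a sequence with \(m\to\infty\), \(v\in\mathcal N_{m,k}\) and \(\sup\abs v=1\). Then \(\abs v\le C\e^{-\delta d}\). Along a subsequence, \(k\eta\to\xi_0\in\Xi\) and \(v\) converges locally uniformly to a nonzero element of \(\ker\mathcal L(\xi_0)\).
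\end{lemma}

\begin{proof}
Leaving aside the last term of \(\mathcal L_{m,k}\), the components \(a\pm b\) decouple, with potentials \(\tau+(w\pm k/r)^2\). If \(\xi\) exceeds a fixed constant, these potentials are everywhere larger than \((p-1)R^{p-2}\). Indeed, \(\tau\) suffices where \(d\) is large, and \(k/r\) is large elsewhere. The energy identity then gives \(v=0\). So \(k\eta\) is bounded.

The decay of \(v\) follows from \eqref{eqKato} and \(R\le C\e^{-\delta d}\). Local elliptic estimates give the convergence, and the decay ensures that the limit is nonzero.

In the same components, \(\mathcal L(\xi)\) is a compact perturbation of a coercive operator on \(\mathcal H^2\), and it is positive for large \(\xi\). It is polynomial in \(\xi\). By the analytic Fredholm theorem, \(\Xi\) is finite.
\end{proof}

\subsection{Reduction to a formal matrix}
We say that a formal series \(\hat F\) is \emph{negligible} along a sequence of nonzero points \(P_n\to0\) if \(\hat F^{[K]}(P_n)=O(\abs{P_n}^{K+1})\) for every \(K\). Negligible series form an ideal. In one variable, only the zero series is negligible.

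We use a formal Grushin reduction (see \cite{SZ}). Fix \(\xi_0\in\Xi\) and a parity in \(z\). Let \(v_1,\dots,v_n\) be an orthogonal basis of the kernel of \(\mathcal L(\xi_0)\) in this parity, and put \(\zeta=\xi-\xi_0\). Expanding the coefficients of \(\mathcal L_{m,k}\), with \(\sigma=\hat\sigma(\eta)\), gives a formal operator \(\hat{\mathcal L}(\zeta,\eta)\) with constant term \(\mathcal L(\xi_0)\).

By the Fredholm alternative at each order, there are unique series \(\hat v_i\) and a unique matrix series \(\hat E\) such that
\begin{equation}\label{eqGrushin}
 \hat{\mathcal L}\hat v_i=\sum_{j=1}^n\hat E_{ij}v_j ,
\end{equation}
where the coefficients of \(\hat v_i-v_i\) are Schwartz functions of the given parity, orthogonal to the kernel. The series \(\hat v_i-v_i\) and \(\hat E\) have no constant term.

\begin{lemma}[Solvability condition]\label{lemDet}
The series \(\det\hat E(\zeta,0)\) is not zero. If \(m\to\infty\), \(k\eta\to\xi_0\) and \(\mathcal N_{m,k}\) has a nonzero element of the given parity, then \(\det\hat E\) is negligible along \((k\eta-\xi_0,\eta)\).
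\end{lemma}

\begin{proof}
For \(\eta=0\) the series in \eqref{eqGrushin} converge for small \(\zeta\), by the analytic implicit function theorem. If the determinant were zero, \(\Xi\) would contain an interval.

Let \(v\in\mathcal N_{m,k}\) have the given parity and satisfy \(\sup\abs v=1\). We test its equation against \(\chi_\eta\hat v_i^{[K]}\). By \eqref{eqExpansion} and \eqref{eqGrushin},
\[
 \sum_j\hat E^{[K]}_{ij}(\zeta,\eta)\int\chi_\eta\,(v\cdot v_j)(1+\eta s)\,ds\,dz=O\bigl((\abs\zeta+\eta)^{K+1}\bigr).
\]
By lemma~\ref{lemCompact}, the vector of integrals stays away from zero. Cramer's rule gives the conclusion.
\end{proof}

\subsection{Long waves}

\begin{lemma}[Absence of additional long waves]\label{lemLong}
There is \(\xi_1>0\) such that, for large \(m\), the spaces \(\mathcal N_{m,k}\) with \(k\eta\le\xi_1\) are spanned by the elements \eqref{eqKnown}.
\end{lemma}

\begin{proof}
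We take \(\xi_0=0\), so that \(\zeta=\xi\). By proposition~\ref{propTransverse}, the kernel of \(\mathcal L(0)\) is spanned by \((0,W)\) in the even class and by \((W_z,0)\) in the odd class. We obtain two scalar series \(\hat E^+\) and \(\hat E^-\).

Both are even in \(\xi\), because \((a,b)\mapsto(a,-b)\) changes \(\xi\) into \(-\xi\). By \eqref{eqKnown} and lemma~\ref{lemDet}, \(\hat E^\pm(0,\eta)=0\) and \(\hat E^+(\eta,\eta)=0\). Therefore
\[
 \hat E^+=\xi^2(\xi^2-\eta^2)\,\hat g^+,\qquad\hat E^-=\xi^2\,\hat g^- ,
\]
for some formal series \(\hat g^\pm\). We show that their constant terms \(g^\pm\) are positive. For this we may set \(\eta=0\).

In the even class, \(a=\xi a_1+\xi^3a_3+\dotsb\) and \(b=W+\xi^2b_2+\xi^4b_4+\dotsb\). The equations \eqref{eqGrushin} read
\begin{align*}
 L_+a_1&=-2sW,& L_-b_2&=-W-2sa_1,\\
 L_+a_3&=-a_1-2sb_2,& L_-b_4&=g^+W-b_2-2sa_3 .
\end{align*}
Thus \(a_1=W_s\) and \(b_2=(\frac12s^2+c)W\) for a constant \(c\). Since \(2sW=-L_+W_s\) and \(\int W(W+2sW_s)=0\), we find by \eqref{eqPoho}
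\[
 g^+\int W^2=\int\bigl(Wb_2-W_sL_+a_3\bigr)=\int\bigl(W_s^2+b_2(W+2sW_s)\bigr)=\int\bigl(W_s^2-s^2W^2\bigr)=\mathcal E_*>0 .
\]

In the odd class, \(a=W_z+\xi^2a_2+\dotsb\) and \(b=\xi b_1+\dotsb\), with
\[
 L_-b_1=-2sW_z,\qquad L_+a_2=(g^--1)W_z-2sb_1 .
\]
Hence \(g^-\int W_z^2=\int W_z^2-\ell\), where \(\ell=\int b_1L_-b_1=\int W^2\abs{D(b_1/W)}^2\). Integration by parts and the Cauchy--Schwarz inequality give
\[
 \ell=-2\int sW_zb_1=\int sW^2\,\partial_z(b_1/W)\le\ell^{1/2}\Bigl(\int s^2W^2\Bigr)^{1/2}.
\]
By \eqref{eqPoho} and \(p\ge4\), we get \(\ell\le\int s^2W^2<\frac2{p-2}\mathcal E_*\le\int W_z^2\). So \(g^->0\).

The series \(\hat g^\pm\) are thus invertible. Consider a sequence with \(m\to\infty\), \(\xi=k\eta\to0\) and \(\mathcal N^+_{m,k}\ne\{0\}\). By lemma~\ref{lemDet}, \(\xi^2(\xi^2-\eta^2)=O((\xi+\eta)^5)\). For \(k\ge2\) the left side is at least \(\frac34\xi^4\) and the right side is \(O(\xi^5)\), so eventually \(k\le1\). In the odd class, \(\xi^2=O((\xi+\eta)^3)\) forces \(k=0\).

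Finally, each of the three remaining spaces has dimension one for large \(m\). Otherwise, by lemma~\ref{lemCompact}, two orthogonal elements would converge to orthogonal nonzero elements of a one-dimensional space.
\end{proof}

\subsection{Resonances}

\begin{proof}[Proof of proposition~\ref{propND}]
By lemma~\ref{lemLong}, for each large degenerate \(m\) there is \(k_m\) with \(k_m\eta>\xi_1\) and \(\mathcal N_{m,k_m}\ne\{0\}\). By lemma~\ref{lemCompact}, these \(m\) split into finitely many classes, along each of which the parity is fixed and \(k_m\eta\to\xi_0\in\Xi\setminus\{0\}\). It suffices to treat one infinite class. Put \(\zeta_m=k_m\eta-\xi_0\).

Since \(\det\hat E(\zeta,0)\ne0\), the formal Weierstrass preparation theorem and the Newton--Puiseux theorem give integers \(l,\nu\ge1\) and a factorization
\[
 \det\hat E(\zeta,t^l)=\hat u(\zeta,t)\prod_{j=1}^\nu\bigl(\zeta-\hat\zeta_j(t)\bigr),\qquad\hat u(0,0)\ne0,\quad\hat\zeta_j\in t\,\C[[t]] .
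\]
Let \(t_m=\eta^{1/l}\). By lemma~\ref{lemDet}, the product is negligible along \((\zeta_m,t_m)\). With \(K=2l\nu-1\), this gives
\[
 \min_j\,\bigl\lvert\zeta_m-\hat\zeta_j^{[K]}(t_m)\bigr\rvert\le C(\abs{\zeta_m}+t_m)^{2l}.
\]
Since \(\zeta_m\to0\), we deduce first that \(\zeta_m=O(t_m)\), and then that the right side is \(O(\eta^2)\). After division by \(\eta\), we obtain for some \(j=j(m)\)
\[
 k_m=F_j(m)+O(m^{-1/2}),\qquad F_j(m)=\sqrt{2m}\,\Bigl(\xi_0+\operatorname{Re}\hat\zeta_j^{[K]}\bigl((2m)^{-1/(2l)}\bigr)\Bigr).
\]

Each \(F_j\) is a finite sum of powers with leading term \(\xi_0\sqrt{2m}\). So \(F_j'\) is eventually monotone, \(F_j'(m)\to0\) and \(mF_j'(m)\to\infty\). By Fej\'er's theorem \cite[chapter 1, \S2]{KN}, these conditions imply that \((F_j(m))_m\) is equidistributed modulo \(1\). Since \(k_m\) is an integer, for each \(\alpha>0\) all large \(m\) in the class satisfy \(\operatorname{dist}(F_j(m),\mathbb Z)<\alpha\) for some \(j\). The upper density of the class is therefore at most \(2\nu\alpha\), and hence is zero.
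\end{proof}

\section{Construction of semiclassical solutions}

In this section \(m\) is fixed, and constants may depend on it.

\begin{proposition}[Persistence of nondegenerate rings]\label{propPersist}
Let \(\mathcal O\subset\R^3\) be bounded and open. Assume that for every \(x\in\bar{\mathcal O}\), \(B(x)\neq0\), \(\tau(x)\in I\) and \(U_{m,\tau(x)}\) is nondegenerate. Then \eqref{P} has rings of degree \(m\) concentrating on \(S\) in each of the following cases:
\begin{itemize}
\item[(i)] \(S\) is the set of minimum points of \(\mathcal C_m\) in \(\bar{\mathcal O}\cap\bar\Omega\), and \(\emptyset\ne S\subset\mathcal O\);
\item[(ii)] \(\bar{\mathcal O}\subset\Omega\), \(S\) is the set of critical points of \(\mathcal C_m\) in \(\bar{\mathcal O}\), \(S\subset\mathcal O\), and \(\deg(D\mathcal C_m,\mathcal O,0)\ne0\).
\end{itemize}
\end{proposition}

The proof is a Lyapunov--Schmidt reduction in the manner of \cite{FW,ABC,CS}. The boundary is handled by projecting the approximate solution, as in \cite{NW}.

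\subsection{Definition of the truncated problem}
Let \(\mathcal Z\) be the compact set of admissible pairs \((x,Q)\) with \(x\in\bar{\mathcal O}\). It is a \(C^1\) circle bundle. Moving along a fibre multiplies \(U_{x,Q}\) by a constant phase. Put \(\Gamma=\Gamma_{\inf V}\) and choose
\[
 M>\sup_{\mathcal Z}\,\bigl\lVert\abs{U_{x,Q}}+\Gamma*\abs{U_{x,Q}}^{p-1}\bigr\rVert_{L^\infty}.
\]
Let \(F\in C^3(\C;\R)\) be radial, equal to \(\abs u^p/p\) for \(\abs u\le M\), with bounded second and third derivatives. From now on \(f=\nabla F\). On \(H^1_{V,A/\eps^2}(\R^3)\) we set
\begin{gather*}
 \norm u^2=\eps^{-3}\int\bigl(\eps^2\abs{D_{A/\eps^2}u}^2+V\abs u^2\bigr),\qquad(u,v)_\eps=\eps^{-3}\operatorname{Re}\int u\bar v,\\
 \mathcal G_\eps(u)=\tfrac12\norm u^2-\eps^{-3}\int F(u).
\end{gather*}
By the diamagnetic and Sobolev inequalities, \(\mathcal G_\eps''\) is Lipschitz uniformly in \(\eps\). Let \(P\) be the orthogonal projection, for \(\norm\cdot\), onto the closed subspace \(H_0=H^1_{V,A/\eps^2}(\Omega)\).

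\subsection{Approximate solutions}
We define \(T=T_{\eps,x}\) by
\[
 (Tv)(x+\eps y)=\exp\bigl(-iA(x)[y]/\eps-\tfrac i2DA(x)[y,y]\bigr)v(y).
\]
Then \(\eps D_{A/\eps^2}Tv=TD_{A_{\eps,x}}v\), where
\[
 A_{\eps,x}(y)=A_x(y)+\frac{A(x+\eps y)-A(x)-DA(x)[\eps y]}\eps,\qquad A_x(y)=\tfrac12\,dA(x)[y,\cdot\,].
\]
The ring \(U=U_{x,Q}\) solves the equation with coefficients \(A_x\) and \(V(x)\). Let \(\vartheta\in C_c^\infty(\R^3;[0,1])\) equal \(1\) near \(0\). We set
\[
 Y=T\bigl(\vartheta(\eps\,\cdot)U\bigr),\qquad Z_0=iY,\qquad Z_j=T\bigl(\vartheta(\eps\,\cdot)(\partial_jU-iA_{x,j}U)\bigr),\qquad\varphi=Y-PY .
\]
In case (ii) we take the support of \(\vartheta\) so small that \(\varphi=0\). By Taylor's formula and exponential decay, uniformly on \(\mathcal Z\),
\begin{equation}\label{eqApprox}
 \abs{\mathcal G_\eps(Y)-\mathcal C_m(x)}+\norm{\mathcal G_\eps'(Y)}+\sum_{j=0}^3\norm{\mathcal G_\eps''(Y)Z_j}\le C\eps .
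\end{equation}
The number \(\mathcal G_\eps(Y)\) depends only on \(x\). Writing it as an integral in \(y\) and differentiating shows that it converges to \(\mathcal C_m\) in \(C^1(\bar{\mathcal O})\).

Let \(X_0\) be the vector field along the fibres of \(\mathcal Z\) with \(X_0U=iU\). Fix continuous lifts \(\tilde\partial_j\) of \(\partial/\partial x_j\), and put \(X_j=-\eps\tilde\partial_j+\eps^{-1}A_j(x)X_0\). The last term cancels the singular part of the derivative of the phase in \(T\). Direct differentiation gives
\begin{equation}\label{eqTangent}
 \norm{X_jY-Z_j}\le C\eps,\qquad(X_kZ_j,X_kZ_j)_\eps\le C,\qquad0\le j,k\le3 .
\end{equation}

\begin{lemma}[Effect of the boundary and linear estimate]\label{lemBoundary}
Uniformly on \(\mathcal Z\), as \(\eps+\norm\varphi\to0\),
\[
 \norm{Z_j-PZ_j}\to0,\qquad\eps^{-3}\int\abs Y\abs\varphi^2=o(\norm\varphi^2).
\]
Moreover, if \(\eps+\norm\varphi\) is small, then for all \(h\in H_0\) and \(\alpha\in\R^4\),
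\begin{equation}\label{eqInverse}
 \norm h+\abs\alpha\le C\Bigl\lVert\mathcal G_\eps''(PY)h-\sum_j\alpha_j(Z_j,\cdot)_\eps\Bigr\rVert_{H_0^*}+C\sum_j\abs{(Z_j,h)_\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We argue along a sequence with \(\eps+\norm\varphi\to0\) and \((x,Q)\to(\bar x,\bar Q)\). Put \(U_*=U_{\bar x,\bar Q}\). We claim that
\begin{equation}\label{eqMosco}
 \norm{Tg-PTg}\to0\qquad\text{for every }g\in C^1_c(\R^3;\C).
\end{equation}
If the support of \(g\) avoids the axis of the ring, then \(g/U_*\in C^1_c\). The function \((g/U_*)((\cdot-x)/\eps)\,PY\) then belongs to \(H_0\) and lies at distance \(o(1)\) from \(Tg\). The general case follows by density, because a line has zero capacity in \(\R^3\). Approximating the limit of \(T^{-1}Z_j\) by such functions \(g\) proves the first assertion.

Since \(\varphi\) is orthogonal to \(H_0\), \eqref{eqMosco} shows that every local weak limit of \(T^{-1}\varphi/\norm\varphi\) is orthogonal to \(C^1_c\) in the limiting energy space. So it is zero. Rellich's theorem and the decay of \(U\) give the second assertion.

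Suppose that \eqref{eqInverse} fails, so that \(\norm h+\abs\alpha=1\) while the terms on the right tend to zero. By \eqref{eqMosco}, we can pass to the limit in the equation tested against \(PTg\). The linearized operator at \(U_*\) then maps the weak limit \(h_*\) of \(T^{-1}h\) to the combination of its four kernel elements with coefficients \(\lim\alpha_j\). By self-adjointness, \(\alpha\to0\). Since \(h_*\) is orthogonal to these four elements, nondegeneracy gives \(h_*=0\). Therefore
\[
 \norm h^2=\mathcal G_\eps''(PY)[h,h]+(f'(PY)h,h)_\eps\to0,
\]
a contradiction.
\end{proof}

\subsection{The reduced problem}

\begin{proof}[Proof of proposition~\ref{propPersist}]
Let \(\mathcal Z_\eps\) be the compact subset of \(\mathcal Z\) on which \(\norm\varphi\le\kappa\), where \(\kappa>0\) is a small constant. On \(H_0\) we have \(\mathcal G_\eps'(PY)=\mathcal G_\eps'(Y)+(f(Y)-f(PY),\cdot)_\eps\). Also \(\abs{f(Y)-f(PY)}\le C(\abs Y+\abs\varphi)\abs\varphi\). By \eqref{eqApprox} and lemma~\ref{lemBoundary},
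\[
 \norm{\mathcal G_\eps'(PY)}_{H_0^*}\le C\eps+o(\norm\varphi).
\]
The linear map of \((h,\alpha)\) in \eqref{eqInverse} is self-adjoint up to a sign in its second component, so it is invertible. For small \(\kappa\) and \(\eps\), the contraction principle gives \(C^1\) maps \(h\in H_0\) and \(\alpha\in\R^4\) on \(\mathcal Z_\eps\) such that
\begin{equation}\label{eqReduced}
 \mathcal G_\eps'(PY+h)=\sum_j\alpha_j(Z_j,\cdot)_\eps\ \text{ on }H_0,\qquad(Z_j,h)_\eps=0,\qquad\norm h+\abs\alpha\le C\eps+o(\norm\varphi).
\end{equation}

Let \(\Phi_\eps=\mathcal G_\eps(PY+h)\). By uniqueness and phase invariance, it depends only on \(x\). Differentiating the constraints, we get
\begin{equation}\label{eqDPhi}
 X_k\Phi_\eps=\sum_j\alpha_j\bigl((Z_j,PX_kY)_\eps-(X_kZ_j,h)_\eps\bigr).
\end{equation}
By \eqref{eqTangent} and lemma~\ref{lemBoundary}, the matrix on the right is close to the Gram matrix of the \(Z_j\), which is uniformly invertible. Hence \(\alpha=0\) at every interior critical point of \(\Phi_\eps\).

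\emph{Case} (i). We expand \(\mathcal G_\eps(Y-\varphi)\) about \(Y\), and \(\Phi_\eps\) about \(PY\). By \eqref{eqApprox}, \eqref{eqReduced} and lemma~\ref{lemBoundary}, for small \(\kappa\) and \(\eps\),
\begin{equation}\label{eqEnergy}
 \bigl\lvert\Phi_\eps-\mathcal C_m(x)-\tfrac12\norm\varphi^2\bigr\rvert\le\tfrac14\norm\varphi^2+C\eps .
\end{equation}
For fixed \(x\in\mathcal O\cap\Omega\) we have \(\norm\varphi\to0\). Such points accumulate at every point of \(S\). Thus \(\mathcal Z_\eps\) is not empty, and
\[
 \limsup_{\eps\to0}\,\min_{\mathcal Z_\eps}\Phi_\eps\le\min_{\bar{\mathcal O}\cap\bar\Omega}\mathcal C_m .
\]
Let \((x_\eps,Q_\eps)\) be a minimum point. Every cluster point of \(x_\eps\) lies in \(\bar\Omega\). Otherwise \(PY\) would vanish near that point, and \(\norm\varphi\) would tend to the energy norm of a ring, which exceeds \(\kappa\) if \(\kappa\) is small. Now \eqref{eqEnergy} yields \(\operatorname{dist}(x_\eps,S)\to0\) and \(\norm\varphi\to0\). So the minimum point is interior to \(\mathcal Z_\eps\), and it is critical.

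\emph{Case} (ii). Here \(PY=Y\) and \(\norm h+\abs\alpha=O(\eps)\). By \eqref{eqDPhi}, \eqref{eqReduced}, \eqref{eqTangent} and \eqref{eqApprox},
\[
 X_k\Phi_\eps=\mathcal G_\eps'(Y+h)[X_kY]+O(\eps^2)=X_k\bigl(\mathcal G_\eps(Y)\bigr)+O(\eps^2).
\]
For \(k\geq1\), \(X_k\) acts on functions of \(x\) as \(-\eps\partial_k\). Hence \(D\Phi_\eps\to D\mathcal C_m\) uniformly on \(\bar{\mathcal O}\). By the degree condition, \(\Phi_\eps\) has a critical point \(x_\eps\in\mathcal O\), and \(\operatorname{dist}(x_\eps,S)\to0\).

\emph{Removal of the truncation.} In both cases \(u_\eps=PY+h\) is a critical point of \(\mathcal G_\eps\) on \(H_0\), and \(\norm{u_\eps-Y}\to0\). Let \(v_\eps=T^{-1}u_\eps\) and \(U=U_{x_\eps,Q_\eps}\), so that \(\norm{v_\eps-U}_{L^2}\to0\). Since \(f\) is Lipschitz, \eqref{eqKato} gives
\[
 \abs{v_\eps}\le\Gamma*\abs{f(v_\eps)}\le\Gamma*\abs U^{p-1}+C\norm\Gamma_{L^2}\norm{v_\eps-U}_{L^2}.
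\]
For small \(\eps\) we conclude that \(\abs{u_\eps}\le M\), so \(u_\eps\) solves \eqref{P}. The same inequality gives the uniform smallness of \(u_\eps\) away from \(x_\eps\). The convergence of the action follows from \eqref{eqApprox}.
\end{proof}

\section{Proof of the concentration theorems}

\begin{proof}[Proof of theorem~\ref{thmLocal}]
On \(S\), the function \(\tau\) takes a single value \(\tau_*\). By proposition~\ref{propND}, \(U_{m,\tau_*}\) is nondegenerate for \(m\) in a set of density one. Fix such an \(m\). Since nondegeneracy is open in \(\tau\), the general assumption of proposition~\ref{propPersist} holds for a small neighbourhood \(\mathcal O\) of \(S\) with \(\bar{\mathcal O}\subset\Lambda\).

On \(\bar{\mathcal O}\cap\bar\Omega\) we have \(\tau\ge\tau_*\), with equality exactly on \(S\). Since \(p\ge6\), we have \(\gamma\le0\), so \(\abs B^\gamma\) is also minimal on \(S\). By \eqref{eqAction}, \(c_m\) is positive and strictly increasing. Hence \(S\) is the set of minimum points of \(\mathcal C_m\) in \(\bar{\mathcal O}\cap\bar\Omega\), and case (i) of proposition~\ref{propPersist} applies.
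\end{proof}

\begin{proof}[Proof of theorem~\ref{thmGlobal}]
We apply theorem~\ref{thmLocal} to a ball \(\Lambda\supset\bar\Omega\). Since \(V\) or \(\abs B\) is constant, \(S\) is the set of maximum points of \(\abs B/V\), and \(B\ne0\) on it. By \eqref{eqActionExp}, the value of \(\mathcal C_m\) on \(S\) tends to infinity with \(m\). We can therefore choose any finite number of admissible degrees with distinct limiting actions. The corresponding solutions all exist when \(\eps\) is small.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmCritical}]
We have \(D\mathcal C_m=c_m(\tau)\,D\abs B^\gamma+\abs B^\gamma c_m'(\tau)\,D\tau\). So \(\eta D\mathcal C_m\) has an asymptotic expansion to every order in \((x-x_*,\eta)\). By \eqref{eqActionExp},
\[
 \frac\eta{2\pi}D\mathcal C_m(x)=D^2\mathcal C_\infty(x_*)[x-x_*]+O\bigl(\eta+\abs{x-x_*}^2\bigr).
\]
On a fixed small ball about \(x_*\) and for large \(m\), the map \(D\mathcal C_m\) thus has degree \(\pm1\). Its zero set \(S_m\) in this ball is nonempty and lies within \(O(\eta)\) of \(x_*\).

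Since \(D^2\mathcal C_\infty(x_*)\) is invertible, the expansion can be solved order by order. This gives a formal series \(\hat x(\eta)\) such that \(x=\hat x^{[K]}(\eta)+O(\eta^{K+1})\) for every \(K\), uniformly for \(x\in S_m\).

Choose \(x_m\in S_m\), taking a point at which the ring is degenerate whenever there is one. Proposition~\ref{propND} applies to \(\tau_m=\tau(x_m)\). For \(m\) in a set of density one, the ring is therefore nondegenerate at every point of \(S_m\). By excision, case (ii) of proposition~\ref{propPersist} applies to a small neighbourhood of \(S_m\).

This gives rings of degree \(m\) concentrating on \(S_m\). For a fixed degree, the set \(S_m\) need not equal \(\{x_*\}\), and concentration on \(\{x_*\}\) in theorem~\ref{thmCritical} is to be understood in the following precise sense: the rings concentrate on a set \(S_m\) of critical points of \(\mathcal C_m\), and \(\sup_{x\in S_m}\abs{x-x_*}=O(m^{-1/2})\).
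\end{proof}

\end{document}
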